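\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tabularx}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dghp}{\mathrm{d}_{\mathrm{GHP}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hgt}{\operatorname{hgt}}
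\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title{A short proof of the invariance principle for multitype L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angtuncio Hern\'andez and Clancy proved that multitype Bienaym\'e--Galton--Watson trees, conditioned on the monochromatic cluster of the root being large, converge in the Gromov--Hausdorff--Prohorov topology to a multitype L\'evy tree. We give a short proof of their theorem under the same hypotheses. Vertices are sorted by the word of types read along their ancestral line. Each word carries a single-type forest, which is attached to the preceding forest by a map that is continuous in the limit. Distances become finite sums of functionals of single-type height processes, and they converge uniformly. Long words are discarded by means of two elementary generating function bounds.
\end{abstract}

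\maketitle
\tableofcontents

\section{Introduction}

In this article, we give a short proof that multitype Bienaym\'e--Galton--Watson (MBGW) trees in which changes of type are rare have a scaling limit that remembers the types. The result is the main theorem of Angtuncio Hern\'andez and Clancy \cite{AHC}, who call the limit a \emph{multitype L\'evy tree}.

With one type, the theory goes back to Aldous \cite{Ald} in the Brownian case, and to Le Gall and Le Jan \cite{LGLJ} and Duquesne and Le Gall \cite{DLG} in the L\'evy case. With several types and a fixed offspring distribution, Miermont \cite{Mie}, de Raph\'elis \cite{dR} and Berzunza \cite{BO} obtain single-type limits, because the types mix on a scale much shorter than the height of the tree. In the regime of \cite{AHC} the offspring distribution varies with $n$, and a macroscopic branch contains macroscopic monochromatic stretches.

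\begin{thm}[Informal statement of Theorem \ref{thm:main}]
Suppose that the walks coding a sequence of (sub)critical MBGW trees converge to suitable L\'evy processes, and that an extinction condition holds. Condition the monochromatic cluster of the root to be large. Then the rescaled trees, with one counting measure for each type, converge in the Gromov--Hausdorff--Prohorov (GHP) topology to a compact space made of single-type L\'evy trees grafted onto one another.
\end{thm}

To our knowledge, the only previous proof is the one in \cite{AHC}. It treats each cluster as a metric space with infinitely many marks, ranks the clusters by size, and proves that the ranked clusters and their marks converge. It then applies a gluing theorem, obtained by extending work of S\'enizergues \cite{Sen} in the Urysohn space. The hypotheses of that theorem are checked with the fluctuation theory of additive L\'evy fields \cite{CM}.

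None of these steps is needed here. Besides textbook facts, we use only the single-type theory of \cite{DLG}, on which \cite{AHC} also rests. No result of \cite{AHC} is used.

\subsection{Outline of proof technique}

Read the types along the ancestral line of a vertex and erase consecutive repetitions. We call the result the \emph{word} of the vertex. The vertices with a given word $w$ form a single-type forest. It can be coded by its own walk $X_w$ and height process $H_w$, independently for different words.

The forest with word $wj$ is attached to the forest with word $w$ by matching two counters. One is the number $\Lambda_{wj}$ of trees already explored in the former. The other is the number $X_w^j$ of type $j$ children already seen in the latter. In the limit $\Lambda_{wj}$ is continuous and $X^j_w$ is strictly increasing, so the attaching map
\[
\phi_{wj}=(X_w^j)^{-1}\circ\Lambda_{wj}
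\]
is continuous. This one function places infinitely many clusters at once. The part of the tree with at most $k$ changes of type is thus described by finitely many continuous functions, and its metric converges uniformly.

The rest of the tree is an MBGW forest, which has few roots when $k$ is large. Two generating function bounds show that such a forest is low and light. The same bounds show that the limit is compact and has finite mass.

\section{Main Results}

We first describe the discrete model, the hypotheses and the limit, and then state the theorem.

\subsection{Encoding Clusters with Walks}\label{sec:coding}

Write $[d]=\{1,\dots,d\}$. For each $n$, let $\vec\varphi_n=(\varphi_n^i;i\in[d])$ be probability measures on $\Z_+^d$. In a $\vec\varphi_n$-MBGW tree the vertices reproduce independently, and a vertex of type $i$ has an offspring vector with law $\varphi^i_n$. As in \cite{AHC}, we assume throughout that $\vec\varphi_n$ is (sub)critical, meaning that its mean matrix has spectral radius at most $1$. A \emph{cluster} is a maximal connected set of vertices of one type. The \emph{reduced height} of a vertex is the number of changes of type along its ancestral line.

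Fix $a_n\to\infty$ and $b_n^j$ with $b_n^j/a_n\to\infty$ for $j\in[d]$. The \emph{type $i$ forest} is an infinite sequence of independent copies of the cluster of a type $i$ root, in which each vertex keeps a record of its whole offspring vector. List its vertices as $v_0,v_1,\dots$, tree after tree and in depth-first order, and call $k/b_n^i$ the \emph{time} of $v_k$. Their offspring vectors $\xi_0,\xi_1,\dots$ are i.i.d.\ with law $\varphi_n^i$. Define $X_n^i=(X_n^{i,j};j\in[d])$, $\Lambda_n^i$ and $H_n^i$ by
\[
X_n^{i,j}(t)=\frac{a_n}{b_n^j}\sum_{k<\fl{b_n^it}}\big(\xi_k^j-1_{[i=j]}\big),\qquad
\Lambda_n^i(t)=-\inf_{s\le t}X_n^{i,i}(s),\qquad
H_n^i(t)=\frac{\hgt(v_{\fl{b_n^it}})}{a_n},
\]
where roots have height $0$. The walk determines the forest. The tree containing the vertex at time $t$ is preceded by exactly $(b_n^i/a_n)\Lambda_n^i(t)$ other trees; see \cite[Section 1]{LG}.

\subsection{Assumptions and Known Convergence Results}

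We keep the labels of \cite{AHC}. The following are required for every $i\in[d]$.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{A.1}] $X_n^i$ converges in law, in the Skorohod topology, to a L\'evy process $X^i=(X^{i,j};j\in[d])$.
\item[\textbf{A.2}] $X^{i,i}$ is spectrally positive, integrable and of infinite variation. For $j\ne i$, $X^{i,j}$ is a subordinator.
\item[\textbf{A.3}] The exponent $\psi_i(\lambda)=\log\E[e^{-\lambda X^{i,i}(1)}]$ satisfies $\int_1^\infty d\lambda/\psi_i(\lambda)<\infty$.
\item[\textbf{A.4}] $X^{i,j}$ is strictly increasing for $j\neq i$. The real matrix $m_{ij}=\E[X^{i,j}(1)]$ has a non-positive Perron--Frobenius eigenvalue.
\item[\textbf{A.6}] For every $\delta>0$, consider an MBGW forest with $\fl{b_n^j/a_n}$ roots of type $j$ for each $j$. The probability that its generation $\fl{\delta a_n}$ is empty has a positive lower limit.
\end{enumerate}
Under these assumptions and for large $n$, the MBGW trees are a.s.\ finite \cite[Chapter V]{AN} and the size of a cluster has unbounded support. We consider only such $n$. By A.4 there is a vector $\beta$ with
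\begin{equation}\label{eq:PF}
\beta\in(0,1]^d,\qquad \sum_j m_{ij}\beta_j\le0\quad\text{for all }i.
\end{equation}
In particular $m_{ii}\le0$, so $X^{i,i}$ does not drift to $+\infty$.

Let $H^i$ be the height process of $X^{i,i}$, and put $\Lambda^i(t)=-\inf_{s\le t}X^{i,i}(s)$. We use the following standard facts from \cite[Chapter 1]{DLG} and \cite[Chapters IV and VII]{Ber}.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{P.1}] $H^i$ is continuous and adapted to the filtration of $X^{i,i}$, and its zero set is Lebesgue-null. The process $\Lambda^i$ is continuous and tends to infinity. Its maximal open intervals of constancy are the excursion intervals of $H^i$.
\item[\textbf{P.2}] To an excursion interval $(g,g+\zeta)$ associate the paths $\be(t)=X^i(g+t\wedge\zeta)-X^i(g)$ and $h(t)=H^i(g+t\wedge\zeta)$. The points $(\Lambda^i(g),\be,h)$ form a Poisson measure with intensity $\Leb\otimes\bN^i$, and $0<\bN^i(\zeta\ge r)<\infty$ for all $r>0$.
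\item[\textbf{P.3}] For fixed $x>0$ there is a.s.\ exactly one time $\tau^i(x)$ at which $\Lambda^i$ equals $x$. Moreover $\E[e^{-\tau^i(x)}]=e^{-\kappa_ix}$, where $\kappa_i=\psi_i^{-1}(1)>0$.
\end{enumerate}

We also use the single-type invariance principle. In \cite{DLG} it is written with integer parameters $p\sim b_n^i/a_n$ and $\gamma_p\sim a_n$.

\begin{thm}[Duquesne and Le Gall {\cite[Theorem 2.3.1 and Corollary 2.5.1]{DLG}}]\label{thm:DLG}
Suppose that the trees of the type $i$ forest are (sub)critical, and that $X_n^{i,i}$ converges in law to a process $X^{i,i}$ which is as in A.2 and A.3 and does not drift to $+\infty$. Suppose also that, for every $\delta>0$, the probability that generation $\fl{\delta a_n}$ of the first $\fl{b_n^i/a_n}$ trees is empty has a positive lower limit. Then $(X_n^{i,i},H_n^i)$ converges in law to $(X^{i,i},H^i)$ in the Skorohod topology.
\end{thm}

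These hypotheses hold in our setting. Indeed, a diagonal entry of a non-negative matrix is at most its spectral radius. The extinction condition, which is A.5 in \cite{AHC}, follows from A.6 because the cluster of a root is part of its tree.

\subsection{Multitype L\'evy Trees and the GHP Topology}

For a function $f\ge0$ put
\[
\di_f(s,t)=f(s)+f(t)-2\inf_{[s\wedge t,\,s\vee t]}f .
\]
An excursion $h$ of duration $\zeta$ codes the real tree $\T_h=[0,\zeta]/\{\di_h=0\}$, with projection $p_h$ and root $p_h(0)$. A \emph{piece of type $i$} is such a tree, together with a path $\be=(e^1,\dots,e^d)$ as in P.2. It carries the $\R_+^d$-valued measure whose $i$th coordinate is the image of Lebesgue measure under $p_h$ and whose other coordinates vanish.

\begin{construction}[The multitype L\'evy tree $\sT_r$ of \cite{AHC}]\label{con:levy}
Fix $i_0\in[d]$ and $r>0$. Start with a piece of type $i_0$ sampled from $\bN^{i_0}(\,\cdot\mid\zeta\ge r)$. Recursively, for each piece $(\be,h)$ of type $i$ and each $j\ne i$, take a conditionally independent Poisson measure with intensity $e^j(dt)\,\bN^j(d\be',dh')$. For each of its atoms $(t,\be',h')$, graft the type $j$ piece $\T_{h'}$ by identifying its root with $p_h(t)$. Let $\sT_r$ be the completion of the resulting tree. It is rooted at the root of the first piece, and it carries the sum of the measures of the pieces.
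\end{construction}

\begin{remark}
In \cite{AHC} the atoms are ranked by duration and then grafted at i.i.d.\ times with law $e^j(dt)/e^j(\zeta)$. This is the same construction, because the intensity is a product measure.
\end{remark}

For compact rooted metric spaces $\cX,\cX'$ with finite $\R_+^d$-valued measures $\vec\mu,\vec\mu'$, let
\[
\dghp(\cX,\cX')=\inf\Big\{\di_{\mathrm H}(\cX,\cX')+\di(\rho,\rho')+\sum_{j}\di_{\mathrm P}(\mu^j,\mu'^j)\Big\}.
\]
Here $\rho,\rho'$ are the roots, $\di_{\mathrm H}$ and $\di_{\mathrm P}$ are the Hausdorff and Prohorov distances, and the infimum is over isometric embeddings in a common metric space. The distance in \cite{AHC} allows a separate embedding for each $j$ and is at most $d$ times ours. Convergence for $\dghp$ therefore implies convergence in their sense.

\subsection{Main Result}

\begin{thm}[Angtuncio Hern\'andez and Clancy \cite{AHC}]\label{thm:main}
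Assume A.1--A.4 and A.6. Fix $i_0\in[d]$ and $r>0$ with $\bN^{i_0}(\zeta=r)=0$, and put $r_n=\fl{b_n^{i_0}r}$. Let $T_{n,r_n}$ be a $\vec\varphi_n$-MBGW tree whose root $\rho_n$ has type $i_0$, conditioned on the cluster of $\rho_n$ having at least $r_n$ vertices. Write $\di_n$ for its graph distance and $\mu_n^j$ for the counting measure on its type $j$ vertices. Then $\sT_r$ is a.s.\ compact with finite measure, and
\[
\Big(T_{n,r_n},\ \rho_n,\ a_n^{-1}\di_n,\ \big(\mu_n^j/b_n^j;j\in[d]\big)\Big)\overset{d}{\Longrightarrow}\sT_r
\]
in the GHP topology.
\end{thm}

\subsection{Discussion and Overview}

\subsubsection{Relation to earlier work}

The theorem and its limit are due to \cite{AHC}. From that paper we also take the truncation at a large reduced height, the inversion of the off-diagonal coordinates to locate grafting points, and the use of A.6 to bound the height of what the truncation removes.

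The coding of clusters by $\Z^d$-valued walks is that of Chaumont and Liu \cite{CL}. Bertoin \cite{Ber10} studied the successive generations of clusters as a branching process, in a model with rare mutations. The composition of an inverse subordinator with $\Lambda$ appears in Duquesne's left height process for trees with immigration \cite{Duq}. Clancy \cite{Cla} extended that process to several types, using one forest for each type to record the heights of the vertices.

Our distance formula \eqref{eq:D} is a version of the $\ell^1$ embedding in \cite{Sen}, with one coordinate for each forest instead of each cluster. Conditioning by selecting the first large tree is the device of \cite[Section 2.5]{DLG}, also used in \cite{AHC}. The mass bound in Lemma \ref{lem:few} is a discrete, one-sided relative of the Laplace transform of hitting times in \cite{CM}.

What we add is the use of one independent forest for each word. Each forest then hangs from a single other forest, and no simultaneous hitting problem arises. Together with the continuity of the attaching maps, this removes the need to follow individual clusters.

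\subsubsection{Overview of the article}

Section \ref{sec:discrete} builds the discrete tree from forests indexed by words and proves the two bounds. Section \ref{sec:continuum} builds $\sT_r$ in the same way. Section \ref{sec:conv} passes to the limit. The hypotheses of Theorem \ref{thm:main} are in force from now on.

\section{Forests in the Discrete}\label{sec:discrete}

\subsection{Multitype Trees from Forests Indexed by Words}

Let $\W$ be the set of words $w=(i_0,i_1,\dots,i_k)$, $k\geq0$, that start with $i_0$ and have distinct consecutive letters. We write $|w|=k$ and call $i_k$ the type of $w$. Let $o=(i_0)$, let $wj$ be $w$ followed by a letter $j$ different from its type, and write $u\preceq w$ if $u$ is a prefix of $w$. The set $\W_k=\{w:|w|\le k\}$ is finite.

For each $w\in\W$, of type $i$ say, take an independent copy of the type $i$ forest. Denote its coding processes by $X_{n,w}=(X^j_{n,w};j\in[d])$, $\Lambda_{n,w}$ and $H_{n,w}$. From each copy we select a finite forest $F_{n,w}$, whose vertices have their times in an interval $[0,L_{n,w})$. The number of these vertices is $b_n^iL_{n,w}$.

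The forest $F_{n,o}$ is the first tree with at least $r_n$ vertices. If it occupies the time interval $[g_n,g_n+L_{n,o})$, we move the origin of time to $g_n$. That is, we replace $X_{n,o}$ by $X_{n,o}(g_n+\cdot)-X_{n,o}(g_n)$ and $H_{n,o}$ by $H_{n,o}(g_n+\cdot)$.

Suppose that $F_{n,w}$ has been chosen and has type $i$, and let $j\ne i$. List the type $j$ children of its vertices in the order of their parents. Declare the $m$th child to be the root of the $m$th tree in the copy indexed by $wj$, and let $F_{n,wj}$ consist of the trees so used. There are $(b_n^j/a_n)Z_{n,wj}$ of them, where
\begin{equation}\label{eq:ZLn}
Z_{n,wj}=X^j_{n,w}(L_{n,w}),\qquad\text{and so}\qquad L_{n,wj}=\inf\{t:\Lambda_{n,wj}(t)\ge Z_{n,wj}\}.
\end{equation}
The cluster of the vertex at time $t$ in $F_{n,wj}$ hangs from a vertex of $F_{n,w}$. The time $s=\phi_{n,wj}(t)$ of that vertex satisfies
\begin{equation}\label{eq:phin}
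X^j_{n,w}(s)\le\Lambda_{n,wj}(t)<X^j_{n,w}(s+1/b_n^i).
\end{equation}
Let $T_n$ be the resulting tree, with distances and measures rescaled as in Theorem \ref{thm:main}.

For a finite forest with types, give each root of type $j$ the weight $a_n/b_n^j$ and each vertex of type $j$ the mass $1/b_n^j$. The \emph{weight} and the \emph{mass} of the forest are the corresponding sums. Put $Z_n(k)=\sum_{|w|=k}Z_{n,w}$ for $k\ge1$.

\begin{lem}\label{lem:law}
$T_n$ has the law of the rescaled tree $T_{n,r_n}$. Given $(X_{n,w};w\in\W_k)$, its vertices of reduced height greater than $k$ form a forest of independent $\vec\varphi_n$-MBGW trees, and this forest has weight $Z_n(k+1)$.
\end{lem}

\begin{proof}
In an MBGW tree, reveal the clusters of reduced height at most $k$ and the offspring vectors of their vertices. By the branching property, the children not yet revealed are the roots of independent MBGW trees. In particular, their clusters are independent, and each is distributed as one tree of the forest of its type. The construction uses exactly this rule, since the lists of children at step $k+1$ are determined by the copies indexed by $\W_k$.

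The conditioning concerns only the cluster of the root. The first tree with at least $r_n$ vertices in an i.i.d.\ sequence has the required conditional law.
\end{proof}

\subsection{Distances}

Let $x$ be the vertex at time $t$ in $F_{n,w}$. Define times $t_u(x)$, $u\in\W$, by
\begin{equation}\label{eq:tu}
t_w(x)=t,\qquad t_u(x)=\phi_{n,uj}\big(t_{uj}(x)\big)\ \text{ if }uj\preceq w,\qquad t_u(x)=0\ \text{ if }u\not\preceq w.
\end{equation}
For $u\preceq w$, this is the time of the last ancestor of $x$ in $F_{n,u}$. A vertex counts as its own ancestor.

\begin{lem}\label{lem:dist}
If $x,y\in T_n$ have reduced height at most $k$, then
\[
\Big|a_n^{-1}\di_n(x,y)-\sum_{u\in\W_k}\di_{H_{n,u}}\big(t_u(x),t_u(y)\big)\Big|\le\frac{2\,\#\W_k}{a_n}.
\]
\end{lem}

\begin{proof}
The distance $\di_n(x,y)$ is the number of vertices that are ancestors of exactly one of $x$ and $y$. It suffices to show that the number of these in $F_{n,u}$ is within $2$ of $a_n\di_{H_{n,u}}(t_u(x),t_u(y))$.

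Suppose that both $x$ and $y$ have ancestors in $F_{n,u}$, and let $l,l'$ be the heights in $F_{n,u}$ of the last ones. If these lie in the same tree and their last common ancestor has height $m$, the number is $l+l'-2m$. The minimum of $a_nH_{n,u}$ between the two times is then $m$ or $m+1$. If they lie in different trees, the number is $l+l'+2$ and the minimum is $0$.

If only $x$, say, has ancestors in $F_{n,u}$, the number is $l+1$, while $a_n\di_{H_{n,u}}(t_u(x),0)=l$. If neither has, both quantities vanish.
\end{proof}

\subsection{Forests with Few Roots}

\begin{lem}\label{lem:few}
Let $\delta,\theta>0$. There are constants $C=C(\delta)<\infty$ and $c=c(\theta)>0$ such that, for all large $n$, every $\vec\varphi_n$-MBGW forest with deterministic roots and weight $z$ satisfies
\[
\PR\big(\text{generation }\fl{\delta a_n}\text{ is empty}\big)\ge e^{-Cz},\qquad \E\big[e^{-c\,\mathrm{mass}}\big]\ge e^{-\theta z}.
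\]
\end{lem}

\begin{proof}
Both sides of each bound are multiplicative over the trees. We may therefore take a single root, of type $i$, so that $z=a_n/b_n^i$.

Let $q_n^i$ be the probability in the first bound. By A.6 there is $p\in(0,1)$ with $(q_n^i)^{\fl{1/z}}\ge p$ for all $i$ and all large $n$. Since $\fl{1/z}\ge1/(2z)$, we get $q_n^i\ge p^{2z}$. This is the first bound.

For the second, take $\beta$ as in \eqref{eq:PF}. The L\'evy process $\langle\beta,X^i\rangle$ has infinite variation by A.2, so $\langle\beta,X^i(1)\rangle$ is not constant. Its mean is non-positive. By the strict form of Jensen's inequality, there is $c>0$ such that
\[
\E\big[e^{-\theta\langle\beta,X^i(1)\rangle}\big]>e^c\qquad\text{for all }i.
\]
Let $f_n^i$ be the generating function of $\varphi_n^i$, and define $s\in(0,1)^d$ by $s_j=\exp(-\theta\beta_ja_n/b_n^j)$. By A.1 and Fatou's lemma, for large $n$,
\[
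\big(f_n^i(s)/s_i\big)^{\fl{b_n^i}}=\E\big[e^{-\theta\langle\beta,X_n^i(1)\rangle}\big]\ge e^c,
\qquad\text{and hence}\qquad e^{-c/b_n^i}f_n^i(s)\ge s_i .
\]
Let $y_i(k)$ be the value of $\E[e^{-c\,\mathrm{mass}}]$ when the root has type $i$ and only the generations $0,\dots,k-1$ are counted. Then $y_i(0)=1$ and $y_i(k+1)=e^{-c/b_n^i}f_n^i(y(k))$. Since $f_n^i$ is non-decreasing in each variable, induction gives $y_i(k)\ge s_i$ for all $i$ and $k$. Let $k\to\infty$ and note that $s_i\ge e^{-\theta z}$.
\end{proof}

\section{Forests in the Continuum}\label{sec:continuum}

\subsection{A Path Property of L\'evy Processes}

\begin{lem}\label{lem:zeros}
Almost surely, $X^i$ is continuous at every zero of $H^i$. For $j\neq i$, the measure $X^{i,j}(dt)$ gives no mass to the zero set of $H^i$.
\end{lem}

\begin{proof}
By P.1, $H^i$ is predictable. Let $\pi_i$ be the L\'evy measure of $X^i$. For $\eps>0$, the compensation formula \cite[Section O.5]{Ber} gives
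\[
\E\,\#\{t:|\Delta X^i(t)|>\eps,\ H^i(t)=0\}=\pi_i(|x|>\eps)\,\E\big[\Leb\{t:H^i(t)=0\}\big]=0 .
\]
This proves the first claim. The second follows because $X^{i,j}(dt)$ is the sum of a multiple of Lebesgue measure and of atoms at the jump times.
\end{proof}

\subsection{The Multitype L\'evy Tree from Forests Indexed by Words}

For each $w\in\W$, of type $i$ say, take an independent copy $(X_w,\Lambda_w,H_w)$ of $(X^i,\Lambda^i,H^i)$. Let $(g,g+L_o)$ be the first excursion interval of $H_o$ of length at least $r$. As in the discrete case, move the origin of time for $X_o$ and $H_o$ to $g$. Define recursively
\begin{equation}\label{eq:ZL}
Z_{wj}=X_w^j(L_w),\qquad L_{wj}=\inf\{t:\Lambda_{wj}(t)\ge Z_{wj}\},
\end{equation}
and put $Z(k)=\sum_{|w|=k}Z_w$ for $k\ge1$. All these numbers are positive and finite, apart from the empty sums that occur when $d=1$.

The variable $Z_{wj}$ is independent of $X_{wj}$. So by P.3, almost surely,
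\begin{equation}\label{eq:unique}
L_{wj}\text{ is the only time at which }\Lambda_{wj}\text{ equals }Z_{wj}.
\end{equation}
By P.1 this gives $H_{wj}(L_{wj})=0$, and $H_o(L_o)=0$ by definition. By Lemma \ref{lem:zeros}, each $X_w$ is therefore continuous at $L_w$.

Since $X_w^j$ is strictly increasing, for each $t\in[0,L_{wj}]$ there is exactly one $s\in[0,L_w]$ with
\begin{equation}\label{eq:phi}
X_w^j(s-)\le\Lambda_{wj}(t)\le X_w^j(s),
\end{equation}
where $X_w^j(0-)=0$. Call it $\phi_{wj}(t)$. The inverse of a strictly increasing function is continuous, so $\phi_{wj}$ is continuous. It is constant on each excursion interval of $H_{wj}$.

Let $E=\bigcup_{w\in\W}\{w\}\times[0,L_w]$. For $x=(w,t)\in E$, define $t_u(x)$ by \eqref{eq:tu} with $\phi_{uj}$ in place of $\phi_{n,uj}$. Then
\begin{equation}\label{eq:D}
D(x,y)=\sum_{u\in\W}\di_{H_u}\big(t_u(x),t_u(y)\big)
\end{equation}
is a sum with finitely many non-zero terms, and it defines a pseudo-metric on $E$. Let $\sT$ be the completion of $E/\{D=0\}$, rooted at $(o,0)$. Its $j$th measure is the image of Lebesgue measure on the intervals $\{w\}\times[0,L_w]$ with $w$ of type $j$.

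\begin{prop}\label{prop:ident}
$\sT$ is a realization of Construction \ref{con:levy}.
\end{prop}

\begin{proof}
The pieces with word $w$ are those coded by the excursions of $(X_w,H_w)$ in $[0,L_w]$. We graft a piece with word $wj$ at the time given by the value of $\phi_{wj}$ on its excursion interval.

We first check the law of this system. By P.2, the piece with word $o$ has law $\bN^{i_0}(\,\cdot\mid\zeta\ge r)$. Now condition on $(X_u;u\in\W_k)$ and let $|w|=k$. The pieces with word $wj$, indexed by their values of $\Lambda_{wj}$, form a Poisson measure with intensity $\Leb|_{[0,Z_{wj}]}\otimes\bN^j$. These measures are independent for different words $wj$.

The inverse of $X_w^j$ maps $\Leb|_{[0,Z_{wj}]}$ to the measure $X_w^j(ds)$ on $[0,L_w]$. So the same pieces, indexed by their grafting times, form a Poisson measure with intensity $X^j_w(ds)\otimes\bN^j$. By Lemma \ref{lem:zeros}, all grafting times lie in excursion intervals of $H_w$. The restrictions of the Poisson measure to these intervals are independent. On the interval of an excursion $(\be,h)$, the intensity is a translate of $e^j(ds)\otimes\bN^j$. This is the rule of Construction \ref{con:levy}.

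Next we check the metric. Let $x=(w,t)$ with $H_w(t)>0$, viewed as a point of its piece. In the grafted tree, the path from the root to $x$ consists of one segment for each $u\preceq w$. That segment joins the root of a piece with word $u$ to the point with time $t_u(x)$.

The distance between two such points $x,y$ is the length of the symmetric difference of their paths. Consider the part of this length that lies in pieces with word $u$. If $t_u(x)$ and $t_u(y)$ are in the same excursion interval of $H_u$, it is their distance in that piece. Otherwise it is $H_u(t_u(x))+H_u(t_u(y))$, and $H_u$ has a zero between the two times, endpoints included. In both cases it equals $\di_{H_u}(t_u(x),t_u(y))$. So the distance is $D(x,y)$.

Finally, the zeros of the $H_w$ carry no mass, by P.1. They also add no points. Indeed, if $H_{wj}(t)=0$ then $(wj,t)$ is at $D$-distance $0$ from $(w,\phi_{wj}(t))$, and the two zeros of $H_o$ in $[0,L_o]$ represent the root.
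\end{proof}

\section{Convergence of Conditioned MBGW Trees}\label{sec:conv}

\subsection{Single-Type Convergence}

By A.1 and Theorem \ref{thm:DLG}, the pairs $(X_n^i,H_n^i)$ are tight. Any limit point $(X^i,H')$ is such that $(X^{i,i},H')$ has the law of $(X^{i,i},H^i)$. As $H^i$ is a measurable function of $X^{i,i}$, we have $H'=H^i$. Hence $(X_n^i,H_n^i)$ converges in law to $(X^i,H^i)$.

By Skorohod's representation theorem, we may assume that this convergence holds a.s.\ for all the copies indexed by $\W$, taken before the shift of time at $o$. Since $H_w$ and $\Lambda_w$ are continuous, we have a.s., for all $w$ and $j$,
\begin{align}
&H_{n,w}\to H_w\quad\text{and}\quad\Lambda_{n,w}\to\Lambda_w\quad\text{locally uniformly},\label{eq:unif}\\
&\text{if }t_n\to t,\text{ then every limit point of }X^j_{n,w}(t_n)\text{ is }X_w^j(t-)\text{ or }X_w^j(t).\label{eq:J1}
\end{align}
The second statement is a basic property of the Skorohod topology \cite[Proposition 3.6.5]{EK}.

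\begin{lem}\label{lem:root}
Almost surely $L_{n,o}\to L_o$. Moreover, the convergence of $H_{n,o}$ in \eqref{eq:unif} and the property \eqref{eq:J1} remain valid after the shift of time at $o$.
\end{lem}

\begin{proof}
We work with the unshifted processes and put $g'=g+L_o$. Let $[l_n,l_n')$ be the time interval of the discrete tree that contains $(g+g')/2$.

The function $H_{n,o}$ vanishes at $l_n$ and $l_n'$, while $H_o>0$ on $(g,g')$. So $\limsup l_n\le g$ and $\liminf l_n'\ge g'$. The function $\Lambda_{n,o}$ is constant on $[l_n,l'_n)$, while $(g,g')$ is a maximal interval of constancy of $\Lambda_o$. So $l_n\to g$ and $l_n'\to g'$. Since $\bN^{i_0}(\zeta=r)=0$, we have $L_o>r$, and this tree has at least $r_n$ vertices for large $n$.

Suppose that an earlier tree had at least $r_n$ vertices for infinitely many $n$. A limit of the time intervals of these trees would be a subinterval of $[0,g]$, of length at least $r$, on which $\Lambda_o$ is constant. By P.1 this contradicts the choice of $g$.

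Hence $g_n=l_n\to g$ and $L_{n,o}\to L_o$. The last claim follows because $X_o$ is continuous at $g$, by Lemma \ref{lem:zeros}.
\end{proof}

\subsection{Convergence at Bounded Reduced Height}

\begin{lem}\label{lem:attach}
Almost surely, for every word $wj$, we have $Z_{n,wj}\to Z_{wj}$ and $L_{n,wj}\to L_{wj}$. If $t_n$ is the time of a vertex of $F_{n,wj}$ and $t_n\to t$, then $\phi_{n,wj}(t_n)\to\phi_{wj}(t)$.
\end{lem}

\begin{proof}
We argue by induction, starting from Lemma \ref{lem:root}. Suppose that $L_{n,w}\to L_w$. Since $X_w$ is continuous at $L_w$, \eqref{eq:J1} gives $Z_{n,wj}\to Z_{wj}$. By \eqref{eq:unique},
\[
\Lambda_{wj}(L_{wj}-\eps)<Z_{wj}<\Lambda_{wj}(L_{wj}+\eps)\qquad\text{for }0<\eps<L_{wj}.
\]
Together with \eqref{eq:ZLn} and \eqref{eq:unif}, this gives $L_{n,wj}\to L_{wj}$.

Let $s\in[0,L_w]$ be a limit point of $\phi_{n,wj}(t_n)$. Passing to the limit in \eqref{eq:phin}, by \eqref{eq:unif} and \eqref{eq:J1}, shows that $s$ satisfies \eqref{eq:phi}. So $s=\phi_{wj}(t)$.
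\end{proof}

Let $T_n^{\le k}$ and $\sT^{\le k}$ be the parts of $T_n$ and $\sT$ coded by the words in $\W_k$, each carrying only the mass of those words. What is left out is measured by
\[
R_n(k)=\max_{x\in T_n}a_n^{-1}\di_n(x,T_n^{\le k}),\qquad M_n(k)=\sum_{|w|>k}L_{n,w},
\]
and by the analogous quantities $R(k),M(k)\in[0,\infty]$ for $\sT$.

\begin{prop}\label{prop:trunc}
Almost surely, for every $k$, the space $\sT^{\le k}$ is compact, $\dghp(T_n^{\le k},\sT^{\le k})\to0$, and
\begin{equation}\label{eq:lsc}
R(k)\le\liminf_n R_n(k),\qquad M(k)\le\liminf_nM_n(k).
\end{equation}
\end{prop}

\begin{proof}
We parametrize both spaces by the compact set $K_k=\W_k\times[0,1]$. Let $p(w,s)$ be the point $(w,sL_w)$ of $\sT$. For large $n$ and all $w\in\W_k$, the forest $F_{n,w}$ has $N\geq1$ vertices, by Lemmas \ref{lem:root} and \ref{lem:attach}. Number them from $0$ and let $p_n(w,s)$ be the vertex with number $\fl{sN}\wedge(N-1)$.

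The maps $p$ and $p_n$ are onto $\sT^{\le k}$ and $T_n^{\le k}$, and they send $(o,0)$ to the roots. The measures on these spaces are the images of $L_w\Leb$ and $L_{n,w}\Leb$ on the intervals $\{w\}\times[0,1]$, sorted by the type of $w$. The function $D(px,py)$ is continuous on $K_k^2$, since the $H_u$ and $\phi_u$ are continuous. In particular $\sT^{\le k}$ is compact.

If $x_n\to x$ in $K_k$, then $t_u(p_nx_n)\to t_u(px)$ for every $u$, by repeated use of Lemma \ref{lem:attach}. If also $y_n\to y$, then Lemma \ref{lem:dist} and \eqref{eq:unif} give $a_n^{-1}\di_n(p_nx_n,p_ny_n)\to D(px,py)$. By compactness of $K_k$,
\begin{equation}\label{eq:eta}
\eta_n:=\sup_{x,y\in K_k}\big|a_n^{-1}\di_n(p_nx,p_ny)-D(px,py)\big|\longrightarrow0 .
\end{equation}
For $\eta>\eta_n$, extend the two metrics to the disjoint union of $T_n^{\le k}$ and $\sT^{\le k}$ by letting the distance from $v\in T_n^{\le k}$ to $v'\in\sT^{\le k}$ be
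\[
\inf_{x\in K_k}\big\{a_n^{-1}\di_n(v,p_nx)+\eta+D(px,v')\big\}.
\]
This is a metric in which $p_nx$ and $px$ are at distance $\eta$ for every $x$. Therefore
\[
\dghp(T_n^{\le k},\sT^{\le k})\le(d+2)\eta_n+\sum_{w\in\W_k}|L_{n,w}-L_w|\longrightarrow0 .
\]

For $\ell>k$, the convergence \eqref{eq:eta} on $K_\ell$ gives
\[
\sup_{x\in K_\ell}\inf_{y\in K_k}D(px,py)=\lim_n\sup_{x\in K_\ell}\inf_{y\in K_k}a_n^{-1}\di_n(p_nx,p_ny)\le\liminf_nR_n(k).
\]
Likewise $\sum_{k<|w|\le\ell}L_w\le\liminf_nM_n(k)$. Letting $\ell\to\infty$ proves \eqref{eq:lsc}.
\end{proof}

\subsection{Removing the Truncation: Proof of Theorem \ref{thm:main}}

Fix $\delta,\theta>0$ and take $C,c$ from Lemma \ref{lem:few}. We apply that lemma to the forest of vertices of reduced height greater than $k$, as Lemma \ref{lem:law} allows. This forest has mass $M_n(k)$, and $R_n(k)\le\delta$ if its generation $\fl{\delta a_n}$ is empty. Its weight $Z_n(k+1)$ tends a.s.\ to $Z(k+1)$. Using Fatou's lemma and \eqref{eq:lsc} for the left-hand inequalities, we obtain
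\begin{align}
\PR(R(k)\le\delta)&\ge\liminf_n\PR(R_n(k)\le\delta)\ge\E\big[e^{-CZ(k+1)}\big],\label{eq:R}\\
\E\big[e^{-cM(k)}\big]&\ge\liminf_n\E\big[e^{-cM_n(k)}\big]\ge\E\big[e^{-\theta Z(k+1)}\big].\label{eq:M}
\end{align}

Taking $k=0$ in \eqref{eq:M} gives $\PR(M(0)<\infty)\ge\E[e^{-\theta Z(1)}]$. Letting $\theta\downarrow0$, we see that $M(0)<\infty$ a.s. So $\sT$ has finite measure, and both $M(k)$ and $\sum_{|w|=k}L_w$ tend to $0$ a.s.

Now condition on $(X_u;u\in\W_{k-1})$ and apply P.3 to the independent copies with $|w|=k$. With $\kappa=\min_i\kappa_i>0$, this gives
\[
\E\big[e^{-\kappa Z(k)}\big]\ge\E\Big[\exp\Big(-\sum_{|w|=k}L_w\Big)\Big]\underset{k\to\infty}{\longrightarrow}1 .
\]
Hence $Z(k)\to0$ in probability, and the right-hand sides of \eqref{eq:R} and \eqref{eq:M} tend to $1$ as $k\to\infty$. This has two consequences.

First, the non-increasing sequence $R(k)$ tends to $0$ a.s. Each $\sT^{\le k}$ is compact, so $\sT$ is totally bounded. Being complete, it is compact.

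Second, for every $\eps>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\PR\big(R_n(k)+M_n(k)>\eps\big)=0 .
\]
The inclusions $T_n^{\le k}\subset T_n$ and $\sT^{\le k}\subset\sT$ give
\[
\dghp(T_n,\sT)\le R_n(k)+M_n(k)+\dghp(T_n^{\le k},\sT^{\le k})+R(k)+M(k).
\]
Let $n\to\infty$, using Proposition \ref{prop:trunc}, and then let $k\to\infty$. It follows that $\dghp(T_n,\sT)\to0$ in probability. By Lemma \ref{lem:law} and Proposition \ref{prop:ident}, $T_n$ and $\sT$ have the laws that appear in Theorem \ref{thm:main}. This completes the proof. \qed

\bigskip
\begin{center}\textbf{NOTATION}\end{center}

\noindent
\begin{tabularx}{\textwidth}{p{0.22\textwidth}X}
$\W$, $\W_k$, $o$ & Words of types; words with at most $k$ changes of type; the word $(i_0)$.\\
$X_w$, $\Lambda_w$, $H_w$ & Walk, tree counter and height process of the forest with word $w$.\\
$Z_w$, $L_w$ & Weight and mass of that forest.\\
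$\phi_{wj}$ & Map attaching the forest with word $wj$ to the forest with word $w$.\\
$t_u(x)$ & Time of the last ancestor of $x$ with word $u$, or $0$ if there is none.\\
$Z(k)$ & Total weight of the forests at reduced height $k$.\\
$R(k)$, $M(k)$ & Height and mass lost by truncating at reduced height $k$.\\
Subscript $n$ & Discrete counterpart, already rescaled.
\end{tabularx}

\end{document}
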